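\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{thmtools,thm-restate}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\cK}{\mathscr{K}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cKB}{\mathscr{K}_{/B}}
\newcommand{\Hn}{H^1_{\mathrm{num}}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Classifying spaces for weakly well-sectioned parametrized groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roberts and Stevenson proved that the fiberwise geometric realization $BG$ of the nerve of a well-sectioned group $G$ over a space $B$ classifies parametrized principal $G$-bundles. We replace their hypothesis by a strictly weaker one, which is necessary as well as sufficient for the canonical classifying map to be bijective. The proof rests on a realization theorem for simplicial principal bundles which places no condition on the simplicial base space. We also show that for abelian groups every product-preserving classifying space functor requires the same hypothesis. In particular, no such functor exists on the category of all topological groups.
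\end{abstract}

\tableofcontents

\section{Introduction}

The geometric realization $BG$ of the nerve of a topological group $G$ is a convenient model for a classifying space because it commutes with products. Unlike Milnor's model \cite{Milnor}, it requires a hypothesis on $G$, and one usually assumes that $G$ is well-pointed. The purpose of this paper is to find the exact hypothesis, and to show that for abelian groups no other product-preserving construction can do with less.

We work in the setting of \cite{MS,RS}. Thus $\cK$ is the category of $k$-spaces, $B$ is a fixed weakly Hausdorff $k$-space, and a \emph{parametrized group} is a group object in the category $\cKB$ of spaces over $B$. For such a group $G$, let $EG\to BG$ be the fiberwise realization of the universal simplicial $G$-bundle. We write $[M,X]$ for the set of fiberwise homotopy classes of maps, and $H^1(M,G)$ for the set of isomorphism classes of parametrized principal $G$-bundles on $M$. The classes of numerable bundles form a subset $\Hn(M,G)$, which is all of $H^1(M,G)$ if $M$ is paracompact. Without any hypothesis on $G$ there is a canonical map
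\[
c_M\colon \Hn(M,G)\to [M,BG],
\]
recalled in Section~\ref{sec:classifying}. Roberts and Stevenson \cite[Theorem 1]{RS} proved that it is a bijection when $M$ is paracompact and $G$ is well-sectioned and fibrant. Our main result is the following.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For a parametrized group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is weakly well-sectioned;
\item $EG\to BG$ is a numerable principal $G$-bundle;
\item $c_M\colon \Hn(M,G)\to[M,BG]$ is a bijection for every space $M$ over $B$.
\end{enumerate}
If $G$ is paracompact, they are also equivalent to each of the following:
\begin{enumerate}\setcounter{enumi}{3}
\item every point of the identity section has a null-homotopic neighborhood in $G$;
\item $EG\to BG$ is a principal $G$-bundle;
\item $c_M\colon H^1(M,G)\to[M,BG]$ is a bijection for every paracompact $M$ over $B$.
\end{enumerate}
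If $G$ is metrizable, they hold if and only if $G$ is well-sectioned.
\end{restatable}

Here \emph{weakly well-sectioned} (Definition~\ref{def:wws}) means that there are a function $u\colon G\to[0,1]$ vanishing on the identity section, and a fiberwise deformation of $G$ which collapses $\{u<1\}$ onto that section. A well-sectioned group is one for which $u$ can be chosen to vanish nowhere else. The weaker condition allows groups whose identity section is not closed. It also allows the projective unitary group of a non-separable Hilbert space, in the strong topology (Example~\ref{ex}). The fibrancy hypothesis of \cite{RS} is automatically satisfied, as we note in Section~\ref{sec:spaces}.

When $G$ is only weakly well-sectioned, its nerve need not be a proper simplicial space. The usual argument, by induction over a filtration by NDR pairs, is then unavailable. We replace it by the first case of the following theorem.

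\begin{restatable}{theorem}{realthm}\label{thm:real}
Let $G$ be a simplicial parametrized group, and let $P\to M$ be a simplicial principal $G$-bundle such that every $P_n\to M_n$ is numerable. Suppose that $|G|$ is weakly well-sectioned, or that $M$ is proper. Then $|P|\to|M|$ is a numerable principal $|G|$-bundle.
\end{restatable}

In the first case $M$ is an arbitrary simplicial space over $B$. The second case strengthens \cite[Theorem 2]{RS}, where numerability is obtained only if every $P_n\to M_n$ is trivial. The hypothesis on $|G|$ in the first case cannot be weakened, as the universal bundle shows.

\begin{restatable}{proposition}{simpprop}\label{prop:simp}
For a simplicial parametrized group $G$ the following are equivalent:
\begin{enumerate}
\item $|G|$ is weakly well-sectioned;
\item $|WG|\to|\Wb G|$ is a numerable principal $|G|$-bundle;
\item $c_M\colon \Hn(M,|G|)\to[M,|\Wb G|]$ is a bijection for every space $M$ over $B$.
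\end{enumerate}
\end{restatable}

One might hope to treat the remaining groups by a different construction. By a \emph{classifying space} for $G$ we mean any space $A$ over $B$ with a bijection $[M,A]\cong \Hn(M,G)$ that is natural in $M$.

\begin{restatable}{theorem}{nogothm}\label{thm:nogo}
Let $G$ be a parametrized group.
\begin{enumerate}
\item If some classifying space for $G$ admits the structure of a parametrized group, then $G$ is weakly well-sectioned.
\item Let $\cC$ be a full subcategory of the category of parametrized groups, closed under finite products. Suppose that a functor $F\colon\cC\to\cKB$ preserves finite products and sends each group to a classifying space for it. Then every abelian group in $\cC$ is weakly well-sectioned.
\end{enumerate}
\end{restatable}

By Theorem~\ref{thm:main}, $B(-)$ is such a functor on the weakly well-sectioned groups. Among abelian groups, therefore, these form the largest possible domain for a product-preserving classifying space functor. The obstruction is already visible for the Cantor group (Corollary~\ref{cor:cantor}). For a non-abelian group which is not weakly well-sectioned, we do not exclude a natural bijection $\Hn(M,G)\cong[M,BG]$ other than $c_M$.

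We now compare these results with earlier work. For $B$ a point and $G$ well-pointed, the classification theorem is classical \cite{Steenrod,McCord,May}. That hypothesis, or its parametrized form, is retained in \cite{RS} and in the later papers \cite{Stevenson,SS}. The fiberwise Milnor construction of Crabb and James \cite{CJ} avoids it, but does not preserve products.

The closest precedent for weakening the hypothesis is due to Segal \cite[Appendix A]{Segal70}. In his cohomology theory for topological groups, local contractibility of a Hausdorff group $G$ in $\cK$ provides a local section of $EG\to BG$. For $B$ a point, the implication (4)$\Rightarrow$(5) of Theorem~\ref{thm:main}, and with it (6), should be credited to him. In the other direction, Marin \cite{Marin} found that local sections fail for infinite profinite groups in a related model built from measurable functions. What we add is sufficiency over a general base $B$, with numerability and without separation axioms on $G$, together with the converse, Theorem~\ref{thm:real}, Proposition~\ref{prop:simp} and Theorem~\ref{thm:nogo}.

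Several of our tools are adapted from classical ones. Definition~\ref{def:wws} is a fiberwise form of the notion of an h-well-pointed space \cite{DKP}. Halos, and sections carrying a weight, go back to Dold \cite{Dold}. The interpolation formula in Lemma~\ref{lem:sum} is familiar from equiconnected spaces \cite{Dugundji}. Our treatment of degenerate simplices is a weighted version of Moore's filling algorithm, in the dual form which shows that cosimplicial groups are fibrant \cite[Chapter X, \S4]{BK}.

The paper is organized as follows. Section~\ref{sec:spaces} collects background on parametrized spaces and bundles, and Section~\ref{sec:groups} introduces weakly well-sectioned groups. In Section~\ref{sec:classifying} we study the map $c_M$ and the obstruction to its bijectivity. In Section~\ref{sec:realization} we deduce Proposition~\ref{prop:simp} and Theorem~\ref{thm:main} from Theorem~\ref{thm:real}. Sections~\ref{sec:proofreal} and~\ref{sec:proofnogo} prove Theorems~\ref{thm:real} and~\ref{thm:nogo}.

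\section{Parametrized spaces and principal bundles}\label{sec:spaces}

Maps and homotopies between spaces over $B$ are always fiberwise. Real-valued functions are continuous, and paracompact spaces are Hausdorff. We put $I=[0,1]$ and $r_+=\max(r,0)$.

We use the following facts from \cite{MS}, which are summarized in \cite[\S2]{RS}. The category $\cKB$ is cartesian closed. Fiberwise geometric realization preserves colimits and finite products, and it takes simplicial homotopies to homotopies. The $f$-model structure makes $\cKB$ a topological model category, whose fibrations are the maps with the fiberwise homotopy lifting property. Its cofibrations are the closed inclusions $A\subset X$ which are \emph{fiberwise NDR pairs}. This means that there are a function $v\colon X\to I$ with $v^{-1}(0)=A$ and a homotopy $D\colon X\times I\to X$ with $D_0=\id$, $D_t|_A=\id$ and $D_1\{v<1\}\subset A$. A simplicial object $M$ is \emph{proper} if each latching map $L_nM\to M_n$ is a cofibration.

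Every projection $V\times_BY\to V$ is a fibration, since a fiberwise homotopy can be lifted by keeping the $Y$-coordinate fixed. In particular every object of $\cKB$ is fibrant.

Let $H$ be a parametrized group. Actions are on the right, and orbit spaces carry the quotient topology. A \emph{principal $H$-bundle} is an $H$-space $P$ with a map $\pi\colon P\to M$ which is, locally on $M$, equivariantly isomorphic to $U\times_BH\to U$. Note that then $M=P/H$. A \emph{simplicial principal $G$-bundle} is a simplicial map $P\to M$ with an action of the simplicial parametrized group $G$ on $P$ which makes each $P_n\to M_n$ a principal $G_n$-bundle.

\begin{lemma}\label{lem:triv}
Let $Y$ be an $H$-space with orbit map $\pi\colon Y\to X$, and let $U\subset X$ be open. If there is an equivariant map $\zeta\colon\pi^{-1}U\to H$, then $\pi$ is a trivial principal $H$-bundle over $U$.
\end{lemma}

\begin{proof}
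The invariant map $y\mapsto y\zeta(y)^{-1}$ descends to a section $s$ over $U$. The maps $(x,k)\mapsto s(x)k$ and $y\mapsto(\pi y,\zeta y)$ are mutually inverse.
\end{proof}

An \emph{atlas} for a principal bundle $\pi\colon P\to M$ is a locally finite partition of unity $(\lambda_j)_{j\geq1}$ on $M$ together with equivariant maps $\zeta_j\colon\pi^{-1}\{\lambda_j>0\}\to H$. By standard facts on partitions of unity (\cite{Dold}, \cite[\S13.1]{tD}), the following are equivalent:
\begin{itemize}
\item the bundle is numerable;
\item the bundle has an atlas;
\item there are countably many functions $\rho_k\colon M\to[0,\infty)$ without a common zero such that the bundle is trivial over each $\{\rho_k>0\}$.
\end{itemize}

We also need homotopy invariance in a relative form. The argument is that of \cite[\S4]{RS}.

\begin{lemma}\label{lem:homotopy}
Let $R$ be a numerable principal $H$-bundle on $X\times I$, with restriction $R_0$ to $X\times\{0\}$, and let $A\subset X$ be a cofibration (possibly with $A$ empty). Any isomorphism $R_0\times I\to R$ defined over $X\times\{0\}\cup A\times I$ extends over $X\times I$.
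\end{lemma}

\begin{proof}
Isomorphisms are the sections of a bundle over $X\times I$ which has the form $V\times_BH\to V$ over each member $V$ of a numerable cover. A map which is a fibration over each member of a numerable cover is a fibration (\cite{CJ}; see \cite[\S4]{RS}). The section therefore extends along the acyclic cofibration $X\times\{0\}\cup A\times I\subset X\times I$.
\end{proof}

\section{Weakly well-sectioned groups}\label{sec:groups}

Let $H$ be a parametrized group. We write $1_b$ for the identity of the fiber over $b\in B$. In a formula involving $g\in H$, the letter $b$ denotes the image of $g$ in $B$. A subset of $H$ is \emph{null-homotopic} if its inclusion into $H$ is homotopic to the map $g\mapsto1_b$.

\begin{definition}\label{def:wws}
The group $H$ is \emph{weakly well-sectioned} if there are a function $u\colon H\to I$ and a homotopy $h\colon H\times I\to H$ such that
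\[
u(1_b)=0,\qquad h_0=\id,\qquad h_t(1_b)=1_b,\qquad h_1(g)=1_b\ \text{ whenever }u(g)<1 .
\]
\end{definition}

By the description of cofibrations above, $H$ is well-sectioned exactly when $u^{-1}(0)$ can in addition be taken to be the identity section. Weakly well-sectioned groups are closed under finite products: take the maximum of the functions $u$. A fiberwise contractible group is weakly well-sectioned with $u=0$, since any contraction $h_t$ can be replaced by $g\mapsto h_t(g)h_t(1_b)^{-1}$.

The condition can be checked locally.

\begin{lemma}\label{lem:patch}
Let $\mu_j\colon H\to I$, $j\in J$, be functions such that each set $\{\mu_j>0\}$ is null-homotopic and the sets $B_j=\{b:\mu_j(1_b)>0\}$ form a locally finite cover of $B$. Then $H$ is weakly well-sectioned.
\end{lemma}

\begin{proof}
Define functions $\nu_j\colon H\to I$ by
\[
\nu_j(g)=\frac{\min(\mu_j(g),\mu_j(1_b))}{\max_i\mu_i(1_b)} .
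\]
Then $\max_j\nu_j(1_b)=1$ for every $b$. Let $k^j$ be a null-homotopy of $\{\mu_j>0\}$, starting at the inclusion. On the subset $\{\nu_j>0\}$ we replace $k^j_t(g)$ by $k^j_t(g)k^j_t(1_b)^{-1}$, so that the homotopy fixes identity elements.

Choose $\eta\colon I\to I$ equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,1]$. Put $K^j_t(g)=k^j_{t\eta(\nu_j(g))}(g)$ if $\nu_j(g)>0$, and $K^j_t(g)=g$ otherwise. This is a deformation of $H$ which fixes the identity section and is stationary over $B\setminus B_j$. Moreover $K^j_1(g)=1_b$ if $\nu_j(g)\geq\frac12$.

Order $J$ totally, and let $h_t$ be the result of applying the maps $K^j_t$ in increasing order of $j$. Locally over $B$ this is a finite composite. Let $g_j$ be the result of applying to $g$ only the maps $K^i_1$ with $i<j$, and put
\[
u(g)=\min\bigl(1,\,2-2\max_j\nu_j(g_j)\bigr).
\]
This function is continuous and vanishes on the identity section. If $u(g)<1$, then $\nu_j(g_j)>\frac12$ for some $j$. Hence $K^j_1(g_j)=1_b$, and so $h_1(g)=1_b$.
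\end{proof}

\begin{corollary}\label{cor:local}
A paracompact parametrized group is weakly well-sectioned if and only if every point of the identity section has a null-homotopic neighborhood. A metrizable one is weakly well-sectioned if and only if it is well-sectioned.
\end{corollary}

\begin{proof}
In both cases the identity section is closed, being a retract of a Hausdorff space. If $H$ is weakly well-sectioned, then $\{u<1\}$ is a null-homotopic neighborhood of it. Conversely, cover $H$ by null-homotopic open sets and the complement of the identity section. Take a locally finite partition of unity subordinate to this cover, and apply Lemma~\ref{lem:patch} to those members which do not vanish identically on the identity section.

If $H$ is metrizable, the identity section is the zero set of some $v\colon H\to I$, and we may replace $u$ by $\max(u,v)$.
\end{proof}

\begin{example}\label{ex}
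The following groups are weakly well-sectioned but not well-sectioned.

(a) Let $B$ be a point, and let $\cH=\ell^2(S)$ with $S$ uncountable. Give $U(\cH)$ the strong topology, and let $H$ be the $k$-ification of $PU(\cH)$. The contraction of $U(\cH)$ due to Dixmier and Douady \cite{DD} applies here, since it uses only an isomorphism $\cH\cong L^2(I;\cH)$. For a unit vector $e$, put $\mu(g)=|\langle ge,e\rangle|$. The set $\{\mu>0\}\subset H$ lifts to $U(\cH)$, by requiring $\langle ge,e\rangle>0$. It is therefore null-homotopic, and Lemma~\ref{lem:patch} applies. On the other hand, the diagonal operators give a compact subgroup of $H$ which is an uncountable product of circles. In this subgroup the identity is not a $G_\delta$ set, so it is not a zero set in $H$.

(b) Let $B=\mathbb R$, and form $H$ from the additive group $B\times\mathbb R$ by collapsing each fiber over $b\neq0$ to a point. Scalar multiplication contracts $H$ fiberwise, and the identity section is not closed.
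\end{example}

The hypothesis will be used through a way of averaging partially defined maps. A \emph{weighted map} $f=\alpha\cdot x$ from a space $Y$ over $B$ to $H$ consists of a function $\alpha\colon Y\to[0,\infty)$, the \emph{weight}, and a map $x\colon\{\alpha>0\}\to H$. Its \emph{value} at $y$ is the formal product $\alpha(y)\cdot x(y)$ if $\alpha(y)>0$, and is the symbol $0$ otherwise. Non-negative numbers act on values through the weight, and $H$ acts by $(\alpha\cdot x)k=\alpha\cdot(xk)$. Weighted maps can be glued over open covers and finite closed covers. They also descend along quotient maps, because the restriction of a quotient map over an open set is a quotient map.

\begin{lemma}\label{lem:sum}
Let $H$ be weakly well-sectioned. There is an operation $\oplus$ on values over a common point of $B$, such that the pointwise sum of two weighted maps is a weighted map and
\begin{enumerate}
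\item[(a)] $v\oplus0=0\oplus v=v$ and $\alpha\cdot x\oplus\beta\cdot x=(\alpha+\beta)\cdot x$;
\item[(b)] $vk\oplus v'k=(v\oplus v')k$ for $k\in H$.
\end{enumerate}
If $H$ is fiberwise contractible, then $\oplus$ can be chosen so that weights add.
\end{lemma}

\begin{proof}
Sums with $0$ are defined by (a). For $\alpha,\beta>0$ put $\tau=\beta/(\alpha+\beta)$ and $\chi=\min(1,3\tau,3-3\tau)$, and define
\[
\alpha\cdot x\oplus\beta\cdot y=(\alpha+\beta)\bigl(1-\chi\,u(xy^{-1})\bigr)\cdot z,
\qquad
z=\begin{cases}
x&\text{if }\tau\leq\frac13,\\
h_{3\tau-1}(xy^{-1})\,y&\text{if }\frac13\leq\tau\leq\frac23,\\
y&\text{if }\tau\geq\frac23 .
\end{cases}
\]
The formulas for $z$ agree at $\tau=\frac13$. They agree at $\tau=\frac23$ whenever the weight is positive, since then $u(xy^{-1})<1$.

Now let $\alpha\cdot x$ and $\beta\cdot y$ be weighted maps. The weight of their sum is continuous where $\alpha\beta>0$. It differs from $\alpha+\beta$ by at most $3\min(\alpha,\beta)$, so it is continuous where $\alpha\beta=0$ as well. Near a point with $\beta=0<\alpha$ we have $z=x$, and near a point with $\alpha=0<\beta$ we have $z=y$. So $z$ is continuous wherever the weight is positive.

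Property (a) follows from $u(1_b)=0$ and $h_t(1_b)=1_b$. Property (b) follows from $(xk)(yk)^{-1}=xy^{-1}$. For the last statement, take $u=0$.
\end{proof}

The operation need not be associative, and we always bracket sums from the left. By (a), a sum $\bigoplus_{j\geq1}f_j$ of weighted maps with locally finite weights is then a well-defined weighted map.

\section{The classifying map}\label{sec:classifying}

In this section $H$ is any parametrized group, and $\iota\colon H\to E$ is a homomorphism to a fiberwise contractible parametrized group. We let $H$ act on $E$ by right multiplication, and we fix a contraction $h$ of $E$ with $h_0=\id$, $h_t(1_b)=1_b$ and $h_1(x)=1_b$.

\begin{lemma}\label{lem:maps}
Every numerable principal $H$-bundle $P\to M$ admits an equivariant map $P\to E$, and any two such maps are equivariantly homotopic.
\end{lemma}

\begin{proof}
Choose an atlas $(\lambda_j,\zeta_j)$ and apply Lemma~\ref{lem:sum} to $E$. The sum $\bigoplus_j(\lambda_j\pi)\cdot(\iota\zeta_j)$ is equivariant and has constant weight $1$, so it is an equivariant map $P\to E$. Given two equivariant maps $f,f'$, the homotopy $p\mapsto h_t\bigl(f(p)f'(p)^{-1}\bigr)f'(p)$ is equivariant and joins them.
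\end{proof}

Passing to orbit spaces, we obtain a map
\[
c_M\colon\Hn(M,H)\to[M,E/H],
\]
which is natural in $M$. The usual classifying map $M\to BH$, written in terms of transition functions and a partition of unity, is covered by an equivariant map to $EH$. So is the map constructed in \cite[\S6]{RS}. Both therefore represent $c_M(P)$ for $E=EH$.

\begin{lemma}\label{lem:universal}
If $E\to E/H$ is a principal $H$-bundle, then $c_M$ is bijective for every paracompact $M$. If this bundle is numerable, then $c_M$ is bijective for every $M$.
\end{lemma}

\begin{proof}
In either case, pullbacks of $E$ to $M$ and to $M\times I$ are numerable. So $[f]\mapsto f^*E$ is well defined by Lemma~\ref{lem:homotopy}. The projection $f^*E\to E$ shows that $c_M(f^*E)=[f]$. Conversely, an equivariant map $P\to E$ covering $f$ gives an isomorphism $P\cong f^*E$.
\end{proof}

The converse is detected by a single bundle. Let $S^1=I/\{0,1\}$, and let $T$ be the quotient of $(H\times I)\times_BH$ by the relation $(g,0,k)\sim(g,1,gk)$. The group $H$ acts on the last coordinate, with orbit space $H\times S^1$. Over $0<t<1$ we have the equivariant map $(g,t,k)\mapsto k$. Over $t\neq\frac12$ we have the equivariant map given by $gk$ for $t<\frac12$ and by $k$ for $t>\frac12$. Hence $T$ is a numerable principal $H$-bundle. Its restriction to $B\times S^1$, along the identity section, is trivial.

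Equivariant maps from $T$ to an $H$-space $Y$ correspond, by $(g,t,k)\mapsto\omega(g,t)k$, to maps
\begin{equation}\label{eq:omega}
\omega\colon H\times I\to Y\quad\text{with}\quad\omega(g,0)=\omega(g,1)\,g .
\end{equation}

Let $q\colon H\times S^1\to S_H$ be the quotient map which collapses each circle $\{1_b\}\times S^1$ to a point. If $H$ is paracompact, then so is $H\times S^1$. In that case $q$ is a closed map, because the identity section is closed and $S^1$ is compact. Closed images of paracompact spaces are paracompact \cite{Michael}, so $S_H$ is paracompact too.

\begin{lemma}\label{lem:obstruction}
If $T\cong q^*P$ for a numerable principal $H$-bundle $\pi\colon P\to S_H$, then $H$ is weakly well-sectioned.
\end{lemma}

\begin{proof}
The isomorphism gives a map $\omega\colon H\times I\to P$ as in \eqref{eq:omega}, with $\pi\omega(g,t)=q(g,t)$. Choose an atlas $(\lambda_j,\zeta_j)$ for $P$, and put
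\[
\mu_j(g)=\min_{t\in I}\lambda_j(q(g,t)).
\]
These functions are continuous since $I$ is compact. As $q(1_b,t)$ does not depend on $t$, the functions $b\mapsto\mu_j(1_b)$ form a locally finite partition of unity on $B$. On $\{\mu_j>0\}$ the formula
\[
(g,t)\mapsto\zeta_j(\omega(g,1))^{-1}\,\zeta_j(\omega(g,t))
\]
defines a homotopy which starts at $g$, by \eqref{eq:omega}, and ends at $1_b$. Now apply Lemma~\ref{lem:patch}.
\end{proof}

\begin{lemma}\label{lem:converse}
If $c_M$ is injective for $M=H\times S^1$ and surjective for $M=S_H$, then $H$ is weakly well-sectioned.
\end{lemma}

\begin{proof}
The map $\omega(g,t)=h_t(\iota g)$ satisfies \eqref{eq:omega}. So the induced map $f\colon H\times S^1\to E/H$ represents $c(T)$. Since $\omega(1_b,t)=1_b$, we have $f=\bar fq$ for some $\bar f\colon S_H\to E/H$. By surjectivity, $[\bar f]=c(P)$ for a numerable bundle $P$ on $S_H$. By naturality $c(q^*P)=[f]=c(T)$, and injectivity gives $q^*P\cong T$. Now apply Lemma~\ref{lem:obstruction}.
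\end{proof}

\section{Geometric realization and the classification theorem}\label{sec:realization}

Let $G$ be a simplicial parametrized group, and let $P\to M$ be a simplicial principal $G$-bundle. Since realization preserves products, $|G|$ is a parametrized group acting on $|P|$. Each $M_n$ is the coequalizer of the action and projection maps $P_n\times_BG_n\rightrightarrows P_n$, and realization preserves colimits. Hence
\begin{equation}\label{eq:orbit}
|M|=|P|/|G| .
\end{equation}
Theorem~\ref{thm:real}, whose proof is postponed to Section~\ref{sec:proofreal}, gives conditions under which this orbit map is a numerable bundle.

We apply it to the universal bundle $WG\to\Wb G$, using the following description due to Roberts \cite{Roberts}, valid in any category with finite products. The simplicial object $WG$ is isomorphic to a simplicial group whose group of $n$-simplices is the direct product $G_n\times_B\cdots\times_BG_0$. It is simplicially contractible, and it contains $G$ through the homomorphism $g\mapsto(g,d_0g,\dots,d_0^ng)$. The principal action is multiplication by this subgroup, and $\Wb G=WG/G$. (Roberts lets $G$ act on the left; inversion converts this to our convention.) Projection to the factor $G_n$ trivializes the bundle in degree $n$.

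Thus $|WG|$ is a fiberwise contractible group, and Section~\ref{sec:classifying} applies to $|G|\to|WG|$, with orbit space $|\Wb G|$. For a constant simplicial group $G$ we have $|G|=G$, and we recover Segal's group $EG=|WG|$ \cite{Segal68} and the space $BG=|\Wb G|$.

\simpprop*

\begin{proof}
The implication (1)$\Rightarrow$(2) is Theorem~\ref{thm:real} applied to $WG\to\Wb G$. The implication (2)$\Rightarrow$(3) is Lemma~\ref{lem:universal}, and (3)$\Rightarrow$(1) is Lemma~\ref{lem:converse}.
\end{proof}

If every $G_n$ is well-sectioned, then so is $|G|$ by \cite[Proposition 3]{RS}. Thus Proposition~\ref{prop:simp} contains the numerability statement of \cite[Proposition 4]{RS}. We can now prove the main result.

\mainthm*

\begin{proof}
The equivalence of (1), (2) and (3) is Proposition~\ref{prop:simp} for the constant simplicial group $G$. Clearly (2) implies (5), and (5) implies (6) by Lemma~\ref{lem:universal}. If $G$ is paracompact, then so are $G\times S^1$ and $S_G$, and (6) implies (1) by Lemma~\ref{lem:converse}. The equivalence of (1) and (4) for paracompact $G$, and the statement about metrizable groups, are Corollary~\ref{cor:local}.
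\end{proof}

\section{Proof of Theorem~\ref{thm:real}}\label{sec:proofreal}

We repeat the statement.

\realthm*

Put $H=|G|$. We write $[g,t]$ for the class in $H$ of $(g,t)\in G_n\times\Delta^n$, and similarly for $|P|$ and $|M|$. Then $[g,t][g',t]=[gg',t]$ and $[p,t][g,t]=[pg,t]$. Every point of $|P|\times_BH$ has the form $([p,t],[g,t])$. The cofaces and codegeneracies of the topological simplices are denoted by $\delta^i$ and $\sigma^i$.

We shall build local trivializations one simplicial degree at a time.

\begin{definition}
Let $0\leq n\leq\infty$. An \emph{$n$-chart} is a family of weighted maps $f_m$ from $P_m\times\Delta^m$ to $H$, one for each finite $m\leq n$, such that
\begin{align}
f_m(pg,t)&=f_m(p,t)[g,t]&&\text{for }g\in G_m,\tag{E}\\
f_l(\theta^*p,t)&=f_m(p,\theta_*t)&&\text{for }\theta\colon[l]\to[m]\text{ with }l,m\leq n.\tag{S}
\end{align}
\end{definition}

An $\infty$-chart descends to an equivariant weighted map from $|P|$ to $H$. Its weight is invariant, so it descends further to a function $\rho$ on $|M|$. By \eqref{eq:orbit} and Lemma~\ref{lem:triv}, the map $|P|\to|M|$ is a trivial principal bundle over $\{\rho>0\}$. It therefore suffices to find countably many $\infty$-charts whose weights have no common zero.

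Let $n\geq1$, and suppose that an $(n-1)$-chart is given. Every simplicial operator is a composite of codegeneracies followed by cofaces. So a weighted map $f$ on $P_n\times\Delta^n$ extends the chart to an $n$-chart exactly when it satisfies (E) and
\begin{align}
f(p,\delta^kt)&=f_{n-1}(d_kp,t)&&(0\leq k\leq n),\tag{F}\\
f(s_iq,t)&=f_{n-1}(q,\sigma^it)&&(0\leq i\leq n-1).\tag{D$_i$}
\end{align}
By (S), the right-hand sides of (F) agree where two faces meet. They define a weighted map $f^\partial$ on $P_n\times\partial\Delta^n$, which satisfies (E).

Two further consequences of (S) will be needed. Taking $\theta=\sigma^i\delta^k$ gives
\begin{equation}\label{eq:C1}
f^\partial(s_iq,t)=f_{n-1}(q,\sigma^it)\qquad\text{for }q\in P_{n-1},\ t\in\partial\Delta^n .
\end{equation}
For $k<i$ we have $\sigma^k\sigma^i=\sigma^{i-1}\sigma^k$. Hence, for $r\in P_{n-2}$ and $t\in\Delta^n$,
\begin{equation}\label{eq:C2}
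s_is_kr=s_ks_{i-1}r\qquad\text{and}\qquad f_{n-1}(s_kr,\sigma^it)=f_{n-1}(s_{i-1}r,\sigma^kt).
\end{equation}

Finally, for each $n\geq0$ we fix an atlas $(\lambda_j,\zeta_j)$ for $\pi\colon P_n\to M_n$, suppressing $n$ from the notation. For $y=(p,t)\in P_n\times\Delta^n$ we write $\lambda_j(y)=\lambda_j(\pi p)$ and, where this is positive, $\kappa_j(y)=[\zeta_j(p),t]$. Then
\begin{equation}\label{eq:kappa}
\kappa_j(pg,t)=\kappa_j(p,t)[g,t].
\end{equation}

The next lemma is the main step.

\begin{lemma}\label{lem:extend}
If $H$ is weakly well-sectioned, then every $(n-1)$-chart extends to an $n$-chart.
\end{lemma}

\begin{proof}
We first construct an operation which carries a value from one point of $P_n\times\Delta^n$ to another. Let $y=(p,t)$, $y'=(p',t')$ and a value $\alpha\cdot x$ lie over the same point of $B$. Using Lemma~\ref{lem:sum}, put
\[
\Gamma_{y,y'}(\alpha\cdot x)=\bigoplus_{j\geq1}\ \alpha\min\bigl(\lambda_j(y),\lambda_j(y')\bigr)\cdot x\,\kappa_j(y')^{-1}\kappa_j(y).
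\]
The sum is locally finite. So if $y$ and $y'$ depend continuously on a parameter and $\alpha\cdot x$ is a weighted map of that parameter, the result is again a weighted map. We have $\Gamma_{y,y'}(0)=0$. Lemma~\ref{lem:sum}(a) and $\sum_j\lambda_j=1$ give
\begin{equation}\label{eq:G1}
\Gamma_{y,y}(v)=v ,
\end{equation}
while Lemma~\ref{lem:sum}(b) and \eqref{eq:kappa} give
\begin{equation}\label{eq:G2}
\Gamma_{(pg,t),(p'g',t')}\bigl(v[g',t']\bigr)=\Gamma_{(p,t),(p',t')}(v)\,[g,t].
\end{equation}

\medskip\noindent\emph{Step 1: the faces.}
Let $o$ be the barycenter of $\Delta^n$. Write $t\neq o$ as $(1-s)o+s\bar t$, with $\bar t\in\partial\Delta^n$ and $0<s\leq1$. Put
\[
f(p,t)=\Gamma_{(p,t),(p,\bar t)}\bigl((2s-1)_+\,f^\partial(p,\bar t)\bigr),\qquad f(p,o)=0 .
\]
This is a weighted map, since it is $0$ for $t$ near $o$. It satisfies (F) by \eqref{eq:G1} and (E) by \eqref{eq:G2}.

\medskip\noindent\emph{Step 2: the degeneracies.}
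Let $0\leq i\leq n-1$, and suppose that $f$ satisfies (E), (F) and (D$_k$) for all $k<i$. We construct $f'$ which satisfies these conditions and also (D$_i$). Doing this for $i=0,\dots,n-1$ in turn proves the lemma.

Put $e=s_id_{i+1}$, both on $P_n$ and on $G_n$. Consider the three weighted maps on $P_n\times\Delta^n$ given by
\[
\alpha\cdot x=f(p,t),\qquad\beta\cdot w=f(ep,t),\qquad\gamma\cdot z=f_{n-1}(d_{i+1}p,\sigma^it),
\]
and define
\begin{equation}\label{eq:correct}
f'(p,t)=(\alpha-\beta)_+\cdot x\ \oplus\ \min(\alpha,\beta,\gamma)\cdot zw^{-1}x\ \oplus\ \Gamma_{(p,t),(ep,t)}\bigl((\gamma-\beta)_+\cdot z\bigr).
\end{equation}
Each group element here is defined wherever its weight is positive, so $f'$ is a weighted map.

To check (E), replace $p$ by $pg$. The weights $\alpha,\beta,\gamma$ do not change, and $x$ is multiplied on the right by $[g,t]$. Both $w$ and $z$ are multiplied on the right by $[eg,t]=[d_{i+1}g,\sigma^it]$. Hence each of the three terms of \eqref{eq:correct} is multiplied by $[g,t]$; for the third term this is \eqref{eq:G2}. By Lemma~\ref{lem:sum}(b), $f'$ satisfies (E).

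To check (D$_i$), let $p=s_iq$. Then $ep=p$, so $\alpha\cdot x=\beta\cdot w$. By \eqref{eq:G1} and Lemma~\ref{lem:sum}(a),
\[
f'(p,t)=\min(\beta,\gamma)\cdot z\ \oplus\ (\gamma-\beta)_+\cdot z=\gamma\cdot z=f_{n-1}(q,\sigma^it).
\]

It remains to see that the earlier conditions are preserved. At any point where $\beta\cdot w=\gamma\cdot z$, we have
\[
f'(p,t)=(\alpha-\beta)_+\cdot x\ \oplus\ \min(\alpha,\beta)\cdot x=f(p,t).
\]
If $t\in\partial\Delta^n$, then $\beta\cdot w=\gamma\cdot z$ by (F) and \eqref{eq:C1}. So $f'$ satisfies (F). Now let $p=s_kq$ with $k<i$, and put $r=d_iq$. Then $d_{i+1}p=s_kr$ and $ep=s_ks_{i-1}r$. By (D$_k$) and \eqref{eq:C2},
\[
\beta\cdot w=f_{n-1}(s_{i-1}r,\sigma^kt)=f_{n-1}(s_kr,\sigma^it)=\gamma\cdot z .
\]
So $f'$ satisfies (D$_k$).
\end{proof}

When $M$ is proper, the same conclusion follows from an NDR argument like that of \cite[\S7]{RS}.

\begin{lemma}\label{lem:extendproper}
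If $M$ is proper, then every $(n-1)$-chart extends to an $n$-chart.
\end{lemma}

\begin{proof}
By properness, $L_nM$ is the closed subspace $\bigcup_is_iM_{n-1}$ of $M_n$. Moreover
\[
A=L_nM\times\Delta^n\ \cup\ M_n\times\partial\Delta^n\ \subset\ X=M_n\times\Delta^n
\]
is a cofibration. Let $(v,D)$ represent $(X,A)$ as a fiberwise NDR pair.

Let $Q$ be the quotient of $(P_n\times\Delta^n)\times_BH$ by the relation $(pg,t,k)\sim(p,t,[g,t]k)$, and write $\langle p,t,k\rangle$ for its points. It is an $H$-space with orbit space $X$. The equivariant maps $\langle p,t,k\rangle\mapsto\kappa_j(p,t)k$ show that it is a numerable principal $H$-bundle.

A \emph{weighted section} of $Q$ is a function $X\to[0,\infty)$ together with a section over the set where this function is positive. Weighted maps $f$ on $P_n\times\Delta^n$ satisfying (E) correspond bijectively to weighted sections: the value $f(p,t)=\alpha\cdot x$ corresponds to the value $\alpha\cdot\langle p,t,x^{-1}\rangle$ at $(\pi p,t)$.

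Condition (F) prescribes the weighted section over $M_n\times\partial\Delta^n$. Condition (D$_i$) prescribes its value at $(s_i\pi q,t)$ to be $\alpha\cdot\langle s_iq,t,x^{-1}\rangle$, where $\alpha\cdot x=f_{n-1}(q,\sigma^it)$. By (E) for $f_{n-1}$, this value depends only on $(\pi q,t)$. It does so continuously, since $P_{n-1}\to M_{n-1}$ has local sections. These prescriptions agree on overlaps by \eqref{eq:C1} and \eqref{eq:C2}, because $s_iM_{n-1}\cap s_kM_{n-1}=s_is_kM_{n-2}$ for $k<i$. As $L_nM$ is a quotient of $\bigsqcup_iM_{n-1}$, they assemble to a weighted section $\xi$ over $A$.

Lemma~\ref{lem:homotopy}, applied to $D^*Q$, gives an isomorphism $\Theta\colon D_1^*Q\to Q$ which is the identity over $A$. Consider the weighted section of $Q$ whose value at $y\in X$ is
\[
(1-2v(y))_+\,\Theta\bigl(y,\xi(D_1y)\bigr)
\]
if $v(y)<1$, and is $0$ if $v(y)>\frac12$. It extends $\xi$, and so it gives the required $f$.
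\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
By Lemmas~\ref{lem:extend} and~\ref{lem:extendproper}, under either hypothesis every $n$-chart extends to an $\infty$-chart. Let $X_n\subset|M|$ be the image of $M_n\times\Delta^n$. These subsets increase with $n$ and exhaust $|M|$. We construct, by induction on $n$, an increasing sequence of countable families of $\infty$-charts such that the weights of the $n$th family have no common zero on $X_n$.

For $n=0$, take extensions of the $0$-charts $\lambda_j\cdot\kappa_j$. Now let $n\geq1$, and let $\rho_1,\rho_2,\dots$ be the weights of the charts already constructed. The function
\[
\phi=\sum_k2^{-k}\min(1,\rho_k)
\]
on $|M|$ is positive on $X_{n-1}$. So the functions $(x,t)\mapsto1/\phi[x,t]$ on $M_m\times\Delta^m$, for $m<n$, form an $(n-1)$-chart for the bundle $M\to M$ with trivial structure group. The trivial group is weakly well-sectioned. By Lemma~\ref{lem:extend}, this chart therefore extends to a function $\psi\colon|M|\to[0,\infty)$. The function $\varepsilon=|1-\phi\psi|$ vanishes on $X_{n-1}$, and it equals $1$ wherever $\phi=0$.

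For each $j$, put $f^j_m=0$ for $m<n$, and
\[
f^j_n(p,t)=\varepsilon[\pi p,t]\,\lambda_j(\pi p)\cdot\kappa_j(p,t).
\]
Condition (E) holds by \eqref{eq:kappa}. Conditions (F) and (D$_i$) hold because $[\pi p,t]\in X_{n-1}$ whenever $t\in\partial\Delta^n$ or $p$ is degenerate. So each $f^j$ is an $n$-chart. Extend these to $\infty$-charts and add them to the family. At a point of $X_n$ where all the $\rho_k$ vanish we have $\varepsilon=1$, so one of the new weights is positive there. This completes the induction.

The union of all these families is countable, and its weights have no common zero on $|M|$. Hence $|P|\to|M|$ is a numerable principal $|G|$-bundle.
\end{proof}

\section{Proof of Theorem~\ref{thm:nogo}}\label{sec:proofnogo}

We again begin with the statement.

\nogothm*

\begin{proof}
For (1), let $A$ be a parametrized group which is a classifying space for $G$. Let $f\colon G\times S^1\to A$ correspond to the bundle $T$ of Section~\ref{sec:classifying}, and let $a\colon B\to A$ correspond to the trivial bundle on $B$. The restriction of $T$ to $B\times S^1$ is trivial. By naturality, the maps $(b,z)\mapsto f(1_b,z)$ and $(b,z)\mapsto a(b)$ are therefore homotopic. It follows that $f$ is homotopic to
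\[
f'(g,z)=f(g,z)\,f(1_b,z)^{-1}\,a(b).
\]
Since $f'(1_b,z)=a(b)$, we have $f'=\bar fq$ for some $\bar f\colon S_G\to A$. Let $P$ be the numerable bundle on $S_G$ corresponding to $\bar f$. By naturality $q^*P\cong T$, and Lemma~\ref{lem:obstruction} shows that $G$ is weakly well-sectioned.

For (2), let $G\in\cC$ be abelian. Its multiplication, inversion and unit are homomorphisms, so $G$ is a group object in $\cC$. Then $F(G)$ is a group object in $\cKB$, and (1) applies.
\end{proof}

This proof uses the classifying property only on the four spaces $B$, $B\times S^1$, $G\times S^1$ and $S_G$. If $G$ is paracompact, it is therefore enough that $A$ classify bundles over paracompact spaces. A similar remark gives our last result.

\begin{corollary}\label{cor:cantor}
Let $G$ be the Cantor group $(\mathbb Z/2)^{\mathbb N}$. No group in $\cK$ classifies principal $G$-bundles over compact metrizable spaces. Consequently, there is no finite-product-preserving functor from compact metrizable abelian groups to $\cK$ whose values classify principal bundles over compact metrizable spaces.
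\end{corollary}

\begin{proof}
Take $B$ to be a point. The four spaces above are compact and metrizable. If such a group existed, the proof of Theorem~\ref{thm:nogo} would show that $G$ is weakly well-sectioned. But $G$ is totally disconnected and not discrete, so no neighborhood of its identity is null-homotopic. The second statement follows from the first as in Theorem~\ref{thm:nogo}(2).
\end{proof}

\end{document}
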